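\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{\bf The logarithmic friction law for turbulent flows\\ governed by the NSTKE model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a 3D flow driven by a pressure gradient along a channel, or along a pipe with any smooth cross-section. It is modelled by the Navier--Stokes equations coupled to the equation for the turbulent kinetic energy $k$, with or without a Kelvin--Voigt term. The eddy viscosity $\ell\sqrt k$ is not truncated, and the mixing length $\ell$ behaves like $\kappa$ times the distance to the wall. We construct global admissible weak solutions for all data of finite energy. We then prove that every such solution obeys the Prandtl--von K\'arm\'an friction law up to constant factors: its friction coefficient lies between two multiples of $(\log \Rey)^{-2}$. This holds for every $\kappa>0$, and the lower constant $2\kappa^2$ is optimal. If $\kappa\ge1$, or if the flow is parallel, we obtain the law of the wall itself, $\overline v^{\,+}=\kappa^{-1}\log(1+z^+)+O(1)$, uniformly in the Reynolds number and in the data.
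\end{abstract}

\section{Introduction}

Mixing length models were designed to reproduce the logarithmic laws of wall turbulence. Our aim is to prove these laws for the three-dimensional, time-dependent NSTKE (Navier--Stokes--Turbulent-Kinetic-Energy) system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&v_t-\alpha\dv(\ell Dv_t)+\dv(v\otimes v)-\nu\Delta v-\dv(2\ell\sqrt k\,Dv)+\nabla p=Ge_1,\\
&\dv v=0,\\
&\beta(k_t+v\cdot\nabla k)-\dv\big((\mu+\sigma\ell\sqrt k)\nabla k\big)=2\ell\sqrt k\,|Dv|^2-\ell^{-1}k^{3/2},
\end{aligned}\right.
\end{equation}
with $v=0$ and $k=0$ on the wall. The notation is as follows.
\begin{itemize}
\item The domain is the duct $\Om=(\R/L\mathbb Z)\times\Sigma$. The cross-section $\Sigma$ is a smooth bounded connected open subset of $\R^2$ (pipes) or of $(\R/L'\mathbb Z)\times\R$ (channels).
\item $\Ga=\partial\Om$ is the wall, $d$ is the distance to $\Ga$, and $h=|\Om|/|\Ga|$ is the hydraulic radius.
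\item $v$, $p$, $k$ are the mean velocity, the pressure and the turbulent kinetic energy, and $Dv$ is the symmetric part of $\nabla v$.
\item $G>0$ is the driving pressure gradient, $u_\star=\sqrt{Gh}$ the friction velocity, $\nu>0$ the viscosity, and $\Rey_\tau=u_\star h/\nu$.
\item $\alpha\ge0$, $\mu\ge 0$ and $\beta,\sigma>0$ are constants.
\item The mixing length $\ell$ is close to $\kappa d$ for $\nu/u_\star\ll d\ll h$, where $\kappa>0$. The precise assumption \eqref{ell} allows $\ell=\kappa d$ and the damped length of van Driest \cite{VD}.
\end{itemize}
For $\alpha=0$, \eqref{sys} is Prandtl's one-equation model. For $\alpha>0$ it is the NSTKE--Voigt model of Amrouche, Berselli, Lewandowski and Nguyen \cite{ABLN}, without their truncation of the eddy coefficients and their regularization of $\ell^{-1}$.

Let $U$ be the average of $v_1$ over $\Om$ and over a long time, and let $\overline v(z)$ be its average at distance $z$ from the wall. The classical predictions \cite[Ch.~7]{Pope} are the friction law and the law of the wall,
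\begin{equation}\label{laws}
\frac U{u_\star}=\frac1\kappa\log\Rey_\tau+O(1),\qquad
\frac{\overline v(z)}{u_\star}=\frac1\kappa\log\Big(1+\frac{zu_\star}\nu\Big)+O(1).
\end{equation}
The first says that the friction coefficient $C_f=2u_\star^2/U^2$ behaves like $2\kappa^2(\log\Rey_\tau)^{-2}$. Equivalently, the power input $GU$ is of order $U^3/(h\log^2\Rey_\tau)$.

\medskip
The rigorous bounds available so far miss the logarithm. For the Navier--Stokes equations, the background method of Doering and Constantin \cite{DC,CD} gives $C_f\le C$; the gap to \eqref{laws} is discussed in \cite{RRT,Seis,Kumar}. Dissipation bounds for the Smagorinsky model are due to Layton \cite{La16} and Pakzad \cite{Pak}. The work closest to ours is that of Kean, Layton and Schneier \cite{KLS}. They bound the dissipation of the one-equation model in plane shear flow by $O(U^3/h)$, after changing the mixing length so that it vanishes like $d^{3/2}$. See \cite{La26} for ensemble models. We know of no logarithmic bound, from above or from below, for a three-dimensional unsteady model of this type.

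Weak solutions of NSTKE systems were constructed by Lewandowski \cite{Le97}, Chac\'on Rebollo and Lewandowski \cite{CL}, and Bul\'{\i}\v cek, Lewandowski and M\'alek \cite{BLM}. Naumann \cite{Na} treated a scalar model of pipe flow. Eddy viscosities that degenerate at the wall are studied in \cite{RR,ABLN,BKLR,ALL}.

\medskip
We work with \emph{admissible} weak solutions (Definition~\ref{def}). This class contains the classical solutions with $k>0$, and it is nonempty for all data of finite energy (Theorem~\ref{thm:ex}). Our main result, Theorem~\ref{thm:friction}, states that for every $\kappa>0$ all admissible solutions satisfy
\begin{equation}\label{main}
\frac\theta\kappa\log\Rey_\tau-C\ \le\ \frac U{u_\star}\ \le\ \frac1\kappa\log\Rey_\tau+C,
\qquad \theta=\Big(1+\frac3{4\kappa^2}\Big)^{-3/2}.
\end{equation}
The constant $C$ does not depend on $\nu$, $\alpha$ or the data. No steadiness, symmetry or smallness is assumed. Thus $C_f$ is of the exact order $(\log\Rey_\tau)^{-2}$.

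Theorem~\ref{thm:wall} shows that both laws \eqref{laws} hold as they stand if $\kappa\ge1$, and for every $\kappa$ if the flow is parallel. In particular the upper bound in \eqref{main} is sharp. For the physical value $\kappa\approx0.41$ and general 3D flows we prove \eqref{main}, but not the sharper statement \eqref{laws}.

The proof has two ingredients. First, the equation for $\sqrt k$ controls $\|\sqrt\ell\,Dv\|_{L^2}$ on time average. This is the norm that the Voigt term provides in \cite{ABLN}, where it is shown to control $v$ in $H^{1/2}$ modulo rigid motions; here it is available even for $\alpha=0$. Second, the same norm controls the momentum flux $v_1v_n$ towards the wall, integrated against $1/d$, with no logarithmic loss (Theorem~\ref{thm:est}). We can therefore test the momentum equation with the logarithmic profile itself. Testing with a profile is the idea of the background method, and a logarithmic profile was used for convection by Doering, Otto and Reznikoff \cite{DOR}. The gain from incompressibility is akin to the div--curl lemma of \cite{CLMS}, since $\log d$ has bounded mean oscillation.

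\medskip
\textbf{Plan of the paper.} Section~\ref{sec:mod} recalls the formal argument and motivates the class of solutions. Section~\ref{sec:fun} contains the estimate of the momentum flux. Admissible solutions are constructed in Section~\ref{sec:ex}, and the logarithmic laws are proved in Section~\ref{sec:log}.

\section{Modeling of the wall layer}\label{sec:mod}

Throughout the paper we write
\[
q=\sqrt k,\qquad S=\sqrt2\,|Dv|.
\]

\subsection{The mixing length argument}
Suppose that $v=v_1(z)e_1$ is steady, where $z=d$. Neglect $\nu$ and the transport of $k$. Near the wall the stress equals $u_\star^2$, and production balances dissipation:
\[
\ell q\,v_1'=u_\star^2,\qquad \ell q\,|v_1'|^2=q^3/\ell .
\]
Hence $q=u_\star$ and $v_1'=u_\star/\ell$, which leads to \eqref{laws}. A general solution of \eqref{sys} satisfies none of these assumptions. In particular, its unsteady eddies may carry momentum to the wall at every scale.

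\begin{remark}
The normalization in \eqref{sys} covers every calibration. If the turbulent stress is $2c_1\ell\sqrt k\,Dv$ and the dissipation is $c_2k^{3/2}/\ell$, we take $c_1^{3/4}c_2^{-1/4}\ell$ and $(c_1c_2)^{1/2}k$ as the new $\ell$ and $k$. This gives \eqref{sys} with $\beta=(c_1c_2)^{-1/2}$. In \cite{ABLN}, $c_1=1/2$ and $c_2=1$.
\end{remark}

\subsection{The equation for $\sqrt k$}
The laminar Poiseuille flow with $k\equiv0$ solves \eqref{sys}, and for it $U/u_\star$ is of order $\Rey_\tau$. So \eqref{main} requires a condition saying that the turbulence model is switched on. When $k>0$, division of the last equation in \eqref{sys} by $q$ gives
\begin{equation}\label{qeq}
2\beta(q_t+v\cdot\nabla q)-\dv(2\mu\nabla q+\sigma\ell\nabla k)
=\ell S^2-\frac{q^2}\ell+2(\mu+\sigma\ell q)\frac{|\nabla q|^2}q .
\end{equation}
Dropping the last term leaves an inequality that is stable under weak limits. We include it in the definition of a solution. It plays the part of the entropy inequality for heat-conducting fluids; see \cite{Mi} for this point of view on Prandtl's model.

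\section{Functional setting and estimate}\label{sec:fun}

\subsection{Framework and preliminaries}
From now on we use units in which $u_\star=h=1$. Then
\[
G=1,\qquad |\Om|=|\Ga|,\qquad \nu=1/\Rey_\tau .
\]
We fix $\Lambda\ge1$ and assume that $\beta,\sigma\le\Lambda$, that $\mu\le\Lambda\nu$, and that $\ell$ is Lipschitz with
\begin{equation}\label{ell}
\ell|_\Ga=0,\qquad|\nabla\ell|\le\Lambda,\qquad|\ell-\kappa d|\le\Lambda(\nu+d^2),\qquad \ell\ge\Lambda^{-1}d\min(1,d/\nu).
\end{equation}
In particular $\ell\le\Lambda d$. Both $\kappa d$ and $\kappa d(1-e^{-d/(A\nu)})$ satisfy \eqref{ell} with $\Lambda$ independent of $\nu$. Except in the existence proof, constants $C,c>0$ depend only on $\Om,\kappa,\Lambda$ and on the parameters shown as subscripts.

Let $\mathcal V$ be the space of smooth solenoidal fields with compact support in $\Om$. Its closures in $L^2$ and $H^1$ are $H$ and $V$. They consist of the solenoidal fields with zero normal trace and zero trace, respectively \cite{Te}. We write $\|\cdot\|$ for the $L^2(\Om)$ norm. The space $H_\alpha\subset H$ is the completion of $\mathcal V$ for
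\[
(v,w)_\alpha=\int_\Om v\cdot w+\alpha\,\ell\,Dv:Dw .
\]

Let $n$ be the inward normal. Fix $d_0\in(0,1)$ such that $(y,z)\mapsto y+zn(y)$ is a diffeomorphism from $\Ga\times[0,3d_0]$ onto $\{d\le3d_0\}$. In this collar we set $n=\nabla d$ and $v_n=v\cdot n$. Each component of $\Ga$ is a flat torus, with coordinates $x_1$ and the arclength on $\partial\Sigma$. The volume element is $J\,dy\,dz$, where $J=1+O(z)$ is smooth and independent of $x_1$.

\subsection{Main general estimate}
The Hardy inequality $\int|w|^2/d\le C\int d|\nabla w|^2$ is false for $w\in H^1_0$. This is the difference between $H^{1/2}$ and $H^{1/2}_{00}$. For solenoidal fields, however, the inequality holds for the momentum flux. We begin with a flat wall.

\begin{lemma}\label{lem:flat}
Let $\mathbb T$ be a flat $2$-torus. Let $W\in H^1(\mathbb T\times(0,\infty))^3$ be solenoidal, with bounded support and $W_3=0$ at $z=0$. Then
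\[
\int_0^\infty\Big|\int_{\mathbb T}W_1W_3\,dy\Big|\frac{dz}z\le\frac1{\sqrt2}\iint z|\nabla W|^2,\qquad
\iint\frac{W_3^2}z\le\frac14\iint z|\nabla W|^2 .
\]
\end{lemma}

\begin{proof}
Expand $W$ in Fourier series on $\mathbb T$. The zero mode of $W_3$ vanishes, so by Parseval's identity it suffices to treat one frequency $\xi\neq0$. All the integrals are invariant under dilation, so we may assume $|\xi|=1$.

Let $\psi=\widehat W_3$. The horizontal component of $\widehat W$ along $\xi$ is $i\psi'$; call the other one $\zeta$. Then $\psi\in H^2(0,\infty)$ and $\psi(0)=0$. The contribution of $\xi$ to $\iint z|\nabla W|^2$ is $E_1+E_2$, where
\[
E_1=\int_0^\infty z(|\psi''|^2+2|\psi'|^2+|\psi|^2),\qquad E_2=\int_0^\infty z(|\zeta'|^2+|\zeta|^2).
\]
Integration by parts gives
\begin{gather*}
\int z|\zeta'+\zeta|^2=E_2-\int|\zeta|^2,\qquad
\int z|\psi''+2\psi'+\psi|^2=E_1-2\int(|\psi'|^2+|\psi|^2),\\
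\int\Big|\psi'+\psi-\frac\psi z\Big|^2=\int(|\psi'|^2+|\psi|^2)-2\int\frac{|\psi|^2}z .
\end{gather*}
Therefore $\int|\zeta|^2\le E_2$, $\int|\psi'|^2\le E_1/2$ and $\int|\psi|^2/z\le E_1/4$. The last bound is the second assertion.

Put $g=\psi/z$, so that $z^2g'=\int_0^zr\psi''(r)\,dr$. Hardy's inequality $\int z^{-3}|\int_0^zF|^2\le\int z^{-1}|F|^2$ yields $\int z|g'|^2\le\int z|\psi''|^2\le E_1$. Hence
\[
\int|g|^2=-2\operatorname{Re}\int zg'\overline g\le2\Big(\int z|g'|^2\Big)^{1/2}\Big(\int\frac{|\psi|^2}z\Big)^{1/2}\le E_1 .
\]
Since $|\widehat W_1|^2\le|\psi'|^2+|\zeta|^2$, we conclude that
\[
\int|\widehat W_1|\,|\psi|\,\frac{dz}z\le\big(E_1/2+E_2\big)^{1/2}E_1^{1/2}\le\frac{E_1+E_2}{\sqrt2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:est}
There are $\delta_0>0$ and $C$, depending only on $\Om$, such that for all $w\in V$
\begin{align}
\int_0^{d_0}\Big|\int_{\{d=z\}}w_1w_n\Big|\frac{dz}z&\le0.72\int_\Om2d\,|Dw|^2+C\int_{\{d>\delta_0\}}|Dw|^2,\label{flux}\\
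\int_{\{d<d_0\}}\frac{w_n^2}d&\le C\int_\Om d\,|Dw|^2.\label{normal}
\end{align}
\end{theorem}

\begin{proof}
{\sl Step 1. Rigid motions and Korn's identity.}
Let $\mathcal R=\{r\in H:\ Dr=0\}$. For $r\in\mathcal R$, $\nabla r$ is a constant skew matrix. Periodicity gives $\partial_1r=0$, so $r_1$ is constant. The flow of $r$ consists of isometries of $\overline\Om$. It therefore preserves $d$, and $r_n=0$ in the collar. Moreover $\int_{\{d=z\}}w_n=0$, by the divergence theorem. Thus neither side of \eqref{flux} or \eqref{normal} changes when we subtract $r$ from $w$. We may assume that $w\in V+\mathcal R$ is orthogonal to $\mathcal R$ in $L^2$.

Such a field is solenoidal and tangent to $\Ga$. If $\rho$ is smooth and vanishes on $\Ga$, two integrations by parts give
\begin{equation}\label{korn}
\int_\Om\rho|\nabla w|^2=\int_\Om2\rho|Dw|^2-\int_\Om\nabla^2\rho:w\otimes w .
\end{equation}
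We fix a smooth $\rho$, positive in $\Om$, with $\rho=d$ on $\{d\le2d_0\}$.

\medskip
{\sl Step 2. The lower order term.}
We claim that for each $\eta>0$ there are $\delta>0$ and $C_\eta$ with
\begin{equation}\label{lot}
\|w\|^2\le\eta\int_\Om d|Dw|^2+C_\eta\int_{\{d>\delta\}}|Dw|^2 .
\end{equation}
Otherwise there are fields $w^j$ as in Step 1 with $\|w^j\|=1$, $\int d|Dw^j|^2\le1/\eta$ and $\int_{\{d>1/j\}}|Dw^j|^2\le1/j$. By \eqref{korn}, $\int d|\nabla w^j|^2$ is bounded. Integration along the normals gives $\int_{\{d=z\}}|w^j|^2\le C_\eta(1+|\log z|)$ for $z<d_0$. By Rellich's theorem in the interior, a subsequence then converges in $L^2(\Om)$. Its limit has norm one, belongs to $\mathcal R$ and is orthogonal to $\mathcal R$. This is a contradiction.

\medskip
{\sl Step 3. Flattening.}
Let $w_\tau$ be the component of $w$ along $e_1\times n$, with the arclength oriented accordingly. The field $\widetilde w=(Jw_1,w_\tau,Jw_n)$ is solenoidal in the flat coordinates $(y,z)$, and $\widetilde w_3$ has zero mean on each torus. Let $\chi(z)$ be smooth, equal to $1$ on $[0,d_0]$ and to $0$ for $z\ge2d_0$, with $0\le\chi\le1$. Denoting horizontal components and operators by the index $y$, set
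\[
W=\big(\chi\widetilde w_y-\chi'\nabla_y\Delta_y^{-1}\widetilde w_3,\ \chi\widetilde w_3\big).
\]
Lemma~\ref{lem:flat} applies to $W$ on each component of $\Ga$. Since $\partial_z\widetilde w_3=-\nabla_y\cdot\widetilde w_y$, the gradient of the correction term is bounded in $L^2$ by $C\|w\|$. Also $|\nabla_{y,z}\widetilde w|\le(1+Cz)|\nabla w|+C|w|$. Hence, for every $\e\in(0,1)$,
\[
\iint z|\nabla W|^2\le(1+\e)\int_\Om(\rho+C\rho^2)|\nabla w|^2+C_\e\|w\|^2 .
\]
We apply \eqref{korn} with the weight $\rho+C\rho^2$, which is at most $(1+\e)d$ near $\Ga$. We then apply \eqref{lot} with $\eta$ small in terms of $\e$. For some $\delta>0$ this gives
\[
\iint z|\nabla W|^2+\e^{-1}\|w\|^2\le(1+4\e)\int_\Om2d|Dw|^2+C_\e\int_{\{d>\delta\}}|Dw|^2 .
\]
For $z\le d_0$ we have $W_3=Jw_n$ and $|W_1W_3-Jw_1w_n|\le Cz|w|^2$. So the left side of \eqref{flux} is at most $2^{-1/2}\iint z|\nabla W|^2+C\|w\|^2$. As $2^{-1/2}<0.72$, a small fixed $\e$ gives \eqref{flux}. The second inequality of Lemma~\ref{lem:flat} gives \eqref{normal}.
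\end{proof}

\section{Admissible weak solutions}\label{sec:ex}

\subsection{Definition and existence}
Let $Q_T=(0,T)\times\Om$ and $\mathcal E=\frac12\|v\|_\alpha^2+\beta\int_\Om k$. Since $\ell$ is Lipschitz, $\dv(\ell\nabla f)$ is a distribution for every locally integrable $f$.

\begin{definition}\label{def}
Let $v_0\in H_\alpha$ and $0\le k_0\in L^1(\Om)$. A pair $(v,k)$ with $k\geq0$ is an \emph{admissible solution} of \eqref{sys} if, for all $T>0$,
\[
v\in C_w([0,T];H_\alpha)\cap L^2(0,T;V),\quad k\in L^\infty(0,T;L^1),\quad \ell qS^2,\ q^3/\ell\in L^1(Q_T),
\]
and the following conditions hold.
\begin{enumerate}
\item[(A1)] For all $\varphi\in\mathcal V$ and $t\ge0$,
\[
(v(t)-v_0,\varphi)_\alpha+\int_{Q_t}\big(2(\nu+\ell q)Dv-v\otimes v\big):\nabla\varphi=t\int_\Om\varphi_1 .
\]
\item[(A2)] In the sense of distributions on $[0,\infty)\times\Om$, with initial value $k_0$,
\[
\beta\big(k_t+\dv(kv)\big)-\dv\big(\mu\nabla k+\tfrac23\sigma\ell\nabla q^3\big)\ge\ell qS^2-q^3/\ell .
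\]
\item[(A3)] For a.e.\ $t>0$, with $\mathcal E_0$ the energy of $(v_0,k_0)$,
\[
\mathcal E(t)+\int_{Q_t}(\nu S^2+q^3/\ell)\le\mathcal E_0+\int_{Q_t}v_1 .
\]
\item[(A4)] In the sense of distributions on $(0,\infty)\times\Om$,
\[
2\beta\big(q_t+\dv(qv)\big)-\dv(2\mu\nabla q+\sigma\ell\nabla k)\ge\ell S^2-q^2/\ell .
\]
\end{enumerate}
\end{definition}

As $1/\ell$ is not integrable, the condition $q^3/\ell\in L^1$ is a weak form of $k|_\Ga=0$. The inequality in (A2) allows a nonnegative defect measure, as in \cite{Le97,MN}. The proofs of the logarithmic laws do not use (A2), so they apply whether or not this measure vanishes. By \eqref{qeq}, classical solutions with $k>0$ in $\Om$ are admissible.

\begin{theorem}\label{thm:ex}
For all $v_0\in H_\alpha$ and $0\le k_0\in L^1(\Om)$ there is an admissible solution.
\end{theorem}

\begin{proof}
{\sl Step 1. Approximate solutions.}
Choose linearly independent $\psi_j\in\mathcal V$ whose span is dense in $\mathcal V$ for the $C^1$ norm. Let $V_m=\operatorname{span}(\psi_1,\dots,\psi_m)$ and $\e=1/m$. In the approximate problem we put $q=\sqrt{k+\e}$. We look for $v(t)\in V_m$, $0\le t\le m$, satisfying (A1) for $\varphi\in V_m$, together with
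\begin{equation}\label{kapp}
\beta(k_t+v\cdot\nabla k)-\dv\big((\mu+\e+\sigma\ell q)\nabla k\big)+\frac{qk}{\ell+\e}=\ell qS^2,
\end{equation}
$k|_\Ga=0$ and $k(0)=\min(k_0,m)$.

Freeze $q=(\widetilde k+\e)^{1/2}$, where $\widetilde k\in L^2(Q_m)$ and $0\le\widetilde k\le k^*$. The Galerkin system has a unique solution, and
\begin{equation}\label{kin}
\frac12\frac d{dt}\|v\|_\alpha^2+\int_\Om(\nu+\ell q)S^2=\int_\Om v_1 .
\end{equation}
This bounds $v$ in $L^\infty(0,m;C^1)$ independently of $\widetilde k$ and $k^*$. We may thus choose $k^*\ge m$ with $k^*\ge\ell(\ell+\e)S^2$ for every $\widetilde k$. The linear problem \eqref{kapp} has a unique solution, bounded in $L^2(0,m;H^1_0)\cap H^1(0,m;H^{-1})$. The maximum principle gives $0\le k\le k^*$. The map $\widetilde k\mapsto k$ is compact in $L^2(Q_m)$, and it is continuous by uniqueness for the frozen problems. Schauder's theorem provides a solution $(v^m,k^m)$.

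\medskip
{\sl Step 2. Estimates.}
Test \eqref{kapp} with $\min(k/\eta,1)$, let $\eta\to0$, and add \eqref{kin}. This gives (A3), with $qk/(\ell+\e)$ in place of $q^3/\ell$. Together with \eqref{kin}, it bounds $v^m$ in $L^\infty(0,T;H_\alpha)\cap L^2(0,T;V)$, $q^m$ in $L^\infty(0,T;L^2)$, and $\ell q^m(S^m)^2$ in $L^1(Q_T)$. In particular $\ell q^mDv^m$ is bounded in $L^{4/3}(Q_T)$.

Since $q^m\ge\sqrt\e$, the chain rule gives \eqref{qeq}, with $\mu+\e$ in place of $\mu$ and $k/(\ell+\e)$ in place of $q^2/\ell$. Test it with $0\le\phi\in C_c^\infty(\Om)$ and move all derivatives on the left side onto $\phi$. Every term except the last is bounded by the preceding estimates, so the last is bounded too. Hence, for $\Om'\Subset\Om$, the sequence $q^m$ is bounded in $L^2(0,T;H^1(\Om'))$ and $q^m_t$ is bounded in $L^1(0,T;H^{-4}(\Om'))$. By interpolation, $q^m$ is bounded in $L^{10/3}((0,T)\times\Om')$.

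\medskip
{\sl Step 3. Passing to the limit.}
By the Aubin--Lions--Simon lemma \cite[Cor.~4]{Si} and a diagonal argument, a subsequence of $q^m$ converges to some $q$ a.e.\ and in $L^p((0,T)\times\Om')$, for all $p<10/3$, $T$ and $\Om'$. Put $k=q^2$.

The functions $(v^m(t),\psi_j)_\alpha$ are equicontinuous. So we may assume that $v^m\to v$ in $C_w([0,T];H_\alpha)$ and weakly in $L^2(0,T;V)$. It follows that $v^m\to v$ in $L^2(Q_T)$, hence in $L^p(Q_T)$ for $p<10/3$.

These convergences give (A1). They also allow us to pass to the limit in all terms of (A2) and (A4) other than the production terms, since these terms are at most cubic in $(q,v)$. For the production terms we use weak lower semicontinuity, because $Dv^m\rightharpoonup Dv$ and $(\ell q^m)^{1/2}Dv^m\rightharpoonup(\ell q)^{1/2}Dv$ in $L^2$. Finally, lower semicontinuity and Fatou's lemma give (A3) and the stated integrability.
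\end{proof}

\begin{remark}\label{rem:par}
We call a solution \emph{parallel} if $v=v_1e_1$. Suppose that $v_0\in V$ is parallel and that $\ell$ and $k_0$ do not depend on $x_1$. We can then run the proof with parallel fields $\psi_j$ and with $k$ independent of $x_1$. The limit satisfies (A1) for every $\varphi\in\mathcal V$, because only the $x_1$-average of $\varphi_1$ enters that identity. So parallel admissible solutions exist.
\end{remark}

\subsection{Time averages}
For $T>0$ we set
\[
\av F=\frac1{T|\Om|}\int_{Q_T}F,\qquad U=\av{v_1},\qquad
\overline v(z)=\frac1{T|\Ga|}\int_0^T\!\!\int_\Ga v_1(t,y+zn(y))\,dy\,dt .
\]
The symbol $o(1)$ denotes a quantity that tends to zero as $T\to\infty$, at a rate that may depend on everything else. In the collar, the shear is
\[
s=2\,e_1\cdot(Dv)n=\partial_nv_1+\partial_1v_n,\qquad |s|\le S .
\]

\begin{lemma}\label{lem:av}
Every admissible solution satisfies
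\begin{equation}\label{E}
\av{\nu S^2+q^3/\ell}\le U+o(1).
\end{equation}
If $\Psi=\Psi(d)$ is Lipschitz, vanishes near $d=0$ and is constant for $d\ge d_0$, then
\begin{equation}\label{Mo}
\av{\Psi'\big((\nu+\ell q)s-v_1v_n\big)}=\av\Psi+o(1).
\end{equation}
Let $\phi=\phi(d)\ge0$ be smooth, zero for $d\le\nu/m$ and constant for $d\ge d_0$, with $d|\phi'|+d^2|\phi''|\le m$ for some $m\ge1$. Then
\begin{equation}\label{Q}
\av{\phi\,\ell S^2}\le\av{\phi\,\frac{q^2}\ell}+C_m\av{\one_{\operatorname{supp}\phi'}\frac{1+q^2+q|v_n|}d}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{E} follows from (A3). By Poincar\'e's inequality, (A3) also gives $\mathcal E(t)\le\mathcal E_0+Ct/\nu$. Hence $\|v(T)\|_\alpha+\|q(T)\|=o(T)$ for a.e.\ $T$.

The field $\Psi e_1$ is solenoidal and can be used in (A1) after mollification. This proves \eqref{Mo}.

Now test (A4) with $\phi$ times an approximation of $\one_{(0,T)}$. The term at $t=0$ has the favorable sign, and the term at $t=T$ is $o(T)$. The transport and diffusion terms are
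\[
-2\beta\av{qv_n\phi'}-2\mu\av{q\Delta\phi}-\sigma\av{q^2\,\dv(\ell\nabla\phi)} .
\]
They are supported where $\phi'$ is. There we have $|\phi'|+\mu|\Delta\phi|+|\dv(\ell\nabla\phi)|\le C_m/d$, which gives \eqref{Q}. The relations extend from a.e.\ $T$ to all $T$ by continuity of the averages.
\end{proof}

\section{The logarithmic laws}\label{sec:log}

Assume $\nu\le d_0/4$, and set
\[
N=\frac1\kappa\log\frac1\nu,\qquad I=\{\nu<d<d_0\},\qquad \Phi=\frac1\kappa\log_+\frac{\min(d,d_0)}\nu .
\]

\begin{theorem}[Friction law]\label{thm:friction}
Let $\kappa>0$ and $\theta=(1+\frac3{4\kappa^2})^{-3/2}$. There is $C=C(\Om,\kappa,\Lambda)$ such that every admissible solution satisfies
\[
\theta N-C\le\liminf_{T\to\infty}U\le\limsup_{T\to\infty}U\le N+C .
\]
\end{theorem}

\begin{theorem}[Law of the wall]\label{thm:wall}
Assume in addition that $\kappa\ge1$, or that the solution is parallel. Then, with $C=C(\Om,\kappa,\Lambda)$,
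\begin{gather}
\limsup_{T\to\infty}|U-N|\le C,\label{w1}\\
\limsup_{T\to\infty}\Big|\overline v(z)-\frac1\kappa\log\Big(1+\frac z\nu\Big)\Big|\le C\qquad\text{for all }0<z\le d_0/2,\label{w2}\\
\limsup_{T\to\infty}\av{d\,|D(v-\Phi e_1)|^2+\one_I\frac{(\sqrt k-1)^2}d}\le C.\label{w3}
\end{gather}
\end{theorem}

The region $I$ consists of about $\log_2\Rey_\tau$ dyadic layers. By \eqref{w3}, the squared deviations from the formal solution of Section~\ref{sec:mod}, summed over all these layers, remain bounded.

\subsection{Remainders}
Let $\lambda=\kappa d$, so that $\Phi'=\one_I/\lambda$, and define
\[
[F]=\av{\one_IF/\lambda}.
\]
Since $|\Om|=|\Ga|$, both $[1]$ and $\av\Phi$ differ from $N$ by at most $C$. On $I$ we put
\[
a=\lambda s,\qquad b^2=\lambda^2S^2-a^2\ge0 .
\]
The field $w=v-\Phi e_1$ belongs to $V$ for a.e.\ $t$, and $2\lambda^2|Dw|^2=(a-1)^2+b^2$ on $I$. We measure the distance to the formal solution by
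\begin{gather*}
X=[(a-1)^2+b^2],\qquad Y=\av{\one_I\frac{(q-1)^2(2q+1)}\ell},\qquad Z=\av{\nu S^2+\one_{I^c}\frac{q^3}\ell},\\
\M=X+Y+Z+\av{\one_{\{d\ge d_0\}}S^2}.
\end{gather*}
These quantities are finite for each $T$. We have $\av{2\lambda|Dw|^2}=X+\av{\one_{I^c}\lambda S^2}\le C\M$. Since $v_n=w_n$, \eqref{normal} gives
\begin{equation}\label{vn}
\av{\one_{\{d<d_0\}}v_n^2/d}\le C\M .
\end{equation}

We write $A\preceq B$ if, for every $\e>0$,
\[
A\le B+\e\M+C_\e+o(1),
\]
and $A\approx B$ if $A\preceq B\preceq A$. We call $A$ \emph{negligible} if $A\approx0$. Finally let
\[
\omega=d+\min(d/\nu,\nu/d).
\]
Then $\omega\le C$ and $\av{\omega/d}\le C$. By \eqref{ell},
\begin{equation}\label{cmp}
|\ell/\lambda-1|+|\lambda/\ell-1|\le C\omega\qquad\text{on }I .
\end{equation}

\begin{lemma}\label{lem:neg}
The following quantities are negligible:
\[
R_1=\av{\frac\omega d\big(1+q^2+\one_{\{d<d_0\}}q|v_n|\big)},\qquad R_2=\av{\big(d^2+\min(d,\nu)\big)S^2}.
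\]
\end{lemma}

\begin{proof}
We have $q^3\le C(q-1)^2(2q+1)+C$ and $\ell\le\Lambda d$. Hence $\av{\omega q^3/d}\le C(Y+Z)+C$. As $1+q^2\le\e q^3+C_\e$, the average $\av{\omega(1+q^2)/d}$ is negligible. The inequality $\omega q|v_n|\le\e v_n^2+C_\e\omega q^2$ and \eqref{vn} then show that $R_1$ is negligible.

For $R_2$, fix $\delta\in(0,d_0)$ and split $\Om$ into three parts.

The set $\{d<\delta\nu\}$ contributes at most $2\delta Z$.

On $\{\nu/\delta<d<\delta\}$ the weight equals $\omega d$, and $\omega\le2\delta$. Since $\lambda^2S^2\le2+2(a-1)^2+b^2$, this set contributes at most $C\delta X+C$.

For the rest, take smooth functions $\phi_1,\phi_2$ with values in $[0,1]$. Let $\phi_1=1$ on $[\delta,1/\delta]$, with support in $[\delta/2,2/\delta]$. Let $\phi_2=0$ on $[0,\delta/2]$ and $\phi_2=1$ on $[\delta,\infty)$. The function
\[
\phi=1-\big(1-\phi_1(d/\nu)\big)\big(1-\phi_2(d)\big)
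\]
equals $1$ on the remaining set, and \eqref{Q} applies to it with $m$ depending only on $\delta$. On its support, $\omega\ge\delta/2$ and $\ell\ge c_\delta d$. So the remaining contribution is at most $C_\delta\av{\phi\ell S^2}\le C_\delta R_1+o(1)$.

Altogether $R_2\le C\delta\M+C+C_\delta R_1+o(1)$. Since $\delta$ is arbitrary and $R_1$ is negligible, so is $R_2$.
\end{proof}

It follows that $\av{\one_{I^c}\lambda S^2}$ and $[\omega(1+q^2+\lambda^2S^2)]$ are negligible. So are $\av{\one_{\{d>\delta\}}S^2}$ and $\av{\one_{\{d>\delta\}}|Dw|^2}$ for each fixed $\delta>0$. In particular,
\begin{equation}\label{MM}
\M\le2(X+Y+Z)+C+o(1).
\end{equation}

\subsection{The averaged balances}
Put
\[
K=[q^2],\qquad P=[v_1v_n],\qquad \gamma_0=0.72\,\kappa^{-2}.
\]

\begin{lemma}\label{lem:bal}
Every admissible solution satisfies
\begin{align}
U&\approx[a],\label{b1}\\
3K&\preceq N+2U-Y-2Z,\label{b2}\\
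[a^2+b^2]&\preceq K,\label{b3}\\
N&\approx[qa]-P,\label{b4}\\
|P|&\preceq\gamma_0X\quad\text{and}\quad|P|\preceq\gamma_0K.\label{b5}
\end{align}
\end{lemma}

\begin{proof}
{\sl Flow rate.} Since $|\Sigma|=|\partial\Sigma|$, there is a smooth planar field $\tau$ on $\overline\Sigma$ with $-\dv\tau=1$ and $\tau=n$ on $\partial\Sigma$. To construct it, solve the Neumann problem for a potential. Then remove the tangential part of its gradient by adding $\nabla^\perp\psi$, with $\psi=0$ on $\partial\Sigma$ and a suitable normal derivative.

As $v=0$ on $\Ga$ and $\av{\tau\cdot\partial_1v}=0$, we have $U=\av{2e_1\cdot(Dv)\tau}$. Moreover $[a]=\av{\one_Is}$ and $|\tau-\one_In|\le C(d+\one_{\{d\le\nu\}})$. Now
\begin{equation}\label{L1}
\av{dS}\le R_2+1,\qquad\av{\one_{\{d\le\nu\}}S}\le\e Z+C_\e,
\end{equation}
and \eqref{b1} follows.

\medskip
{\sl Energy.} Multiply the identity $3q^2=1+2q^3-(q-1)^2(2q+1)$ by $\one_I/\ell$ and average. By \eqref{E}, $\av{\one_Iq^3/\ell}\le U-Z+o(1)$. By \eqref{cmp}, replacing $1/\ell$ with $1/\lambda$ in the terms $3q^2$ and $1$ costs at most $CR_1$. This gives \eqref{b2}.

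\medskip
{\sl Production.} Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Apply \eqref{Q} with $\phi=\chi(d/\nu)$. The left side is at least $[a^2+b^2]-CR_2$. The right side is at most $K+CR_1+o(1)$, because $\omega\ge c$ and $\ell\ge cd$ on $\operatorname{supp}\phi\setminus I$. This gives \eqref{b3}.

\medskip
{\sl Momentum.} Apply \eqref{Mo} with $\Psi=\Phi$. The viscous term is negligible, since
\[
\nu[\,|s|\,]\le\e Z+C_\e\nu\av{\one_Id^{-2}}\le\e Z+C_\e .
\]
By \eqref{cmp}, $[\ell qs]$ differs from $[qa]$ by at most $C[\omega(q^2+\lambda^2S^2)]$, which is negligible. This gives \eqref{b4}.

\medskip
{\sl Flux.} We have $\int_{\{d=z\}}v_n=0$, hence $\int_{\{d=z\}}v_1v_n=\int_{\{d=z\}}w_1w_n$. Apply \eqref{flux} to $w$ and to $v$, and average in time. The terms supported in $\{d>\delta_0\}$ are negligible, so
\[
|P|\preceq\gamma_0\av{2\lambda|Dw|^2}\approx\gamma_0X,\qquad
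|P|\preceq\gamma_0\av{\lambda S^2}\approx\gamma_0[a^2+b^2].
\]
With \eqref{b3}, this proves \eqref{b5}.
\end{proof}

\subsection{Proof of the friction law}

\begin{proof}[Proof of Theorem~\ref{thm:friction}]
{\sl Step 1. Upper bound.}
We have $2[a]=[1]+[a^2+b^2]-X$. By \eqref{b1} and \eqref{b3}, $2U\preceq N+K-X$. Multiplying by $3$ and using \eqref{b2}, we obtain
\begin{equation}\label{up}
3X+Y+2Z\preceq4(N-U).
\end{equation}
By \eqref{MM}, the remainder can be absorbed:
\[
U+c\M\le N+C+o(1).
\]
This is the upper bound. Since $U\ge-o(1)$ by \eqref{E}, it also shows that
\begin{equation}\label{MN}
\M\le CN+C+o(1).
\end{equation}

{\sl Step 2. Lower bound.}
By \eqref{b3}, $[qa]\le\frac12K+\frac12[a^2]\preceq K$. Then \eqref{b4} and \eqref{b5} give
\[
N\preceq(1+\gamma_0)K .
\]
Let $\gamma=\frac34\kappa^{-2}>\gamma_0$ and $m=(1+\gamma)^{-1/2}$, so that $\theta=m^3$. Multiply the inequality $3mq^2\le m^3+2q^3$ by $\one_I/\ell$ and average. As in the proof of \eqref{b2}, we get $3mK\preceq\theta N+2U$. Therefore
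\[
\theta\Big(3\,\frac{1+\gamma}{1+\gamma_0}-1\Big)N\preceq2U .
\]
The coefficient of $N$ is strictly larger than $2\theta$. By \eqref{MN}, the remainder is at most $C\e N+C_\e+o(1)$. Choosing $\e$ small yields $U\ge\theta N-C-o(1)$.
\end{proof}

\subsection{Proof of the law of the wall}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
{\sl Step 1. The quantity $\M$ is bounded.}
Let $B=[b^2+(q-a)^2]$. By \eqref{b3},
\[
2[qa]=K+[a^2+b^2]-B\preceq2K-B .
\]
Inserting this in \eqref{b4} gives $6N\preceq6K-3B+6|P|$. With \eqref{b2} we obtain
\begin{equation}\label{down}
4(N-U)\preceq6|P|-2Y-4Z-3B .
\end{equation}
Comparing with \eqref{up}, we find
\begin{equation}\label{rig}
X+Y+2Z+B\preceq2|P| .
\end{equation}
For a parallel solution, $P=0$. Suppose instead that $\kappa\ge1$. By \eqref{cmp}, $[(q-1)^2]\preceq Y$. Since $(q-1)^2+(q-a)^2\ge\frac12(a-1)^2$, we have $\frac12X\preceq Y+B$. Then \eqref{rig} and \eqref{b5} give
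\[
1.5\,X\preceq2\gamma_0X\le1.44\,X .
\]
Hence $X$ is negligible, and so is $P$.

In both cases, \eqref{rig} and \eqref{MM} yield $\M\le C+o(1)$. From now on, $O(1)$ denotes a quantity bounded by $C+o(1)$; every negligible quantity is of this kind. The bound on $\M$ gives \eqref{w3}, and \eqref{up} and \eqref{down} give \eqref{w1}.

\medskip
{\sl Step 2. Reduction of \eqref{w2}.}
Since $J$ does not depend on $x_1$, integration along the normals gives
\[
\overline v(z)=\av{\one_{\{d<z\}}J^{-1}s}.
\]
By \eqref{L1}, this is $O(1)$ if $z\le\nu$. If $\nu<z\le d_0/2$, it equals $[\one_{\{d<z\}}a]+O(1)$. Also $[\one_{\{d<z\}}]=\kappa^{-1}\log(z/\nu)+O(1)$. It thus suffices to prove that
\begin{equation}\label{goal}
[\one_{\{d<z\}}(a-1)]=O(1).
\end{equation}
By \eqref{b1} and \eqref{w1}, $[a-1]=O(1)$. So \eqref{goal} will follow from the one-sided bound
\begin{equation}\label{goal2}
[\one_A(a-1)]\le C+o(1),
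\end{equation}
once we prove it for both $A=\{d<z\}$ and $A=\{d>z\}$.

\medskip
{\sl Step 3. Localized balances.}
Apply \eqref{Mo} to the function $\Psi$ with $\Psi(0)=0$ and $\Psi'=\one_{A\cap I}/\lambda$. We have $\av\Psi=[\one_A]+O(1)$. The viscous term and the cost of replacing $\ell$ by $\lambda$ are estimated as for \eqref{b4}. The flux $[\one_Av_1v_n]$ is $O(1)$ by \eqref{flux} applied to $w$, because the absolute value in \eqref{flux} is inside the $z$-integral. Hence
\begin{equation}\label{l1}
[\one_A(qa-1)]=O(1).
\end{equation}

Next apply \eqref{Q} with $\phi=\chi(d/\nu)\big(1-\chi(d/2z)\big)$ if $A=\{d<z\}$, and with $\phi=\chi(d/z)$ if $A=\{d>z\}$. In both cases $\phi=1$ on $A\cap I$, and $m$ is an absolute constant. The rest of the support of $\phi$ lies in $\{d\ge d_0\}$ and in the shells $\{r/2\le d\le r\}$, $r\in\{\nu,z,2z\}$. The support of $\phi'$ lies in these shells. On each shell, $(1+q^2+v_n^2)/d$ has average at most $C\M+C$, by \eqref{vn} and the definitions of $Y$ and $Z$. The set $\{d\ge d_0\}$ contributes at most $CR_1$. Using \eqref{cmp} once more, we obtain
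\begin{equation}\label{l2}
[\one_A(a^2-q^2)]\le C+o(1).
\end{equation}

Write $a=1+a'$ and $q=1+q'$. By Step 1, $[a'^2+q'^2]=O(1)$. So \eqref{l1} and \eqref{l2} become
\[
[\one_A(a'+q')]=O(1),\qquad[\one_A(a'-q')]\le C+o(1).
\]
Adding them gives \eqref{goal2}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:friction} shows that, as $\Rey_\tau\to\infty$, all limit values of $C_f\log^2\Rey_\tau$ lie in $[2\kappa^2,\,2\kappa^2\theta^{-2}]$. By Remark~\ref{rem:par} and \eqref{w1}, the left end point is attained for every $\kappa$ when $\ell$ does not depend on $x_1$. To leading order, the Prandtl--von K\'arm\'an value is thus the least drag that the model allows.
\end{remark}

\begin{remark}
This section uses the equations only through Lemma~\ref{lem:av}. Consider a weak solution of the Smagorinsky model, with eddy viscosity $\ell^2S$, that satisfies the energy inequality. With $q=\ell S$, relations \eqref{E} and \eqref{Mo} hold, and \eqref{Q} is trivial. Both theorems therefore apply to that model as well.
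\end{remark}

\begin{remark}
The threshold $\kappa\ge1$ is not optimal. However, the choice $\psi=ze^{-z}$, $\zeta=\sqrt2e^{-z}$ shows that the first constant in Lemma~\ref{lem:flat} cannot be smaller than $2^{-3/2}$. Improving that constant alone cannot bring the threshold below $0.68$. Whether \eqref{laws} holds for all three-dimensional solutions when $\kappa=0.41$ remains open.
\end{remark}

\end{document}
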